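\documentclass[a4paper, oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}[hang]{\bfseries\large}{\thesection.}{0.5em}{}[]
\titlespacing*{\section}{0em}{2em}{1.5em}
\titleformat{\subsection}[runin]{\bfseries\normalsize}{\thesubsection.}{0em}{\ }[.]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esslim}{esslim}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\bE{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}

\begin{document}

\title{Hydrodynamics for one-dimensional ASEP\\in contact with arbitrary reservoirs}
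\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the asymmetric simple exclusion process on $n$ sites under the hyperbolic time scale, with any symmetric jump rate of order $o(n)$.
The four reservoir rates are locally integrable functions of time and may depend on $n$ in any way.
We show that a reservoir affects the macroscopic evolution only through its capacity, the mean number of particles (or holes) that it supplies to a half-line initially free of them.
The hydrodynamic limit exists, for all starting times and profiles, if and only if the two capacities converge.
It is then the entropy solution to Burgers equation with Bardos--LeRoux--N\'ed\'elec boundary conditions, and local equilibrium holds at every positive time and every continuity point.
For rates of order $n^\theta$ we compute the boundary data for all $\theta\in\bR$; the case $\theta=0$ proves a conjecture of L.~Xu.
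For $\theta>0$ we need the total rate of each reservoir to be positive almost everywhere, and an example shows that this hypothesis cannot be dropped.
\end{abstract}

\section{Introduction}

The open asymmetric simple exclusion process (ASEP) describes particles that hop on $\{1,\ldots,n\}$, at most one per site, with rate $p+\sigma_n$ to the right and $\sigma_n$ to the left.
A reservoir inserts particles at site $1$ with rate $\alpha_n(t)$ and removes them with rate $\gamma_n(t)$.
A second reservoir does the same at site $n$, with rates $\delta_n(t)$ and $\beta_n(t)$.
Our purpose is to determine the evolution of the density under the hyperbolic time scale for every choice of these rates.

On the infinite lattice, the density follows the entropy solution to the inviscid Burgers equation \cite{Reza91}.
On an interval, this equation has to be completed by the boundary conditions of \cite{BLN79,Otto96}, which allow the solution to differ from the boundary data.
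One has to show that the reservoirs produce conditions of this type, and to find the data.

This has been done in several regimes.
The closed segment is treated in \cite{Labbe17,LL19,LL20}.
Bahadoran \cite{Baha12} treats a fixed symmetric rate and constant reservoir rates tied to the bulk rates by Liggett's relation \cite{Liggett75}.
Xu considers $\sigma_n=\sigma n^\kappa$ and reservoir rates $n^\theta(\alpha,\beta,\gamma,\delta)(t)$ with bounded coefficients.
In \cite{Xu21} he proves the limit for $\theta>0$ and $\kappa\in(5/7,1)$, when all four coefficients are bounded away from zero.
In \cite{Xu22}, which is our starting point, he proves it for $\kappa\in(1/2,1)$, when either $\theta<0$, or $\theta=0$ and $\alpha=\beta=0$.
The lower bounds on $\kappa$ come from the method of compensated compactness.
In \cite{Xu22} the result is expected to hold also for $\kappa=0$, which is the usual ASEP, and a formula for the boundary data is conjectured for $\theta=0$ and general coefficients.

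In the present article we assume only that $\sigma_n=o(n)$.
This is the whole hyperbolic range, since a viscous term survives when $\sigma_n$ is of order $n$ \cite{CapiG21}.
We prove the following.
\begin{itemize}
\item[(1)] For arbitrary reservoirs, every limit point of the density is an entropy solution, and convergence is equivalent to that of two deterministic functions, the capacities of the reservoirs (Theorem \ref{thm:general}).
\item[(2)] For rates of order $n^\theta$ the boundary data are explicit for all $\theta$ (Theorem \ref{thm:explicit}).
This extends the results of \cite{Xu21,Xu22} to all $\kappa\in[0,1)$ and proves the conjecture of \cite{Xu22}.
The one hypothesis that remains, for $\theta>0$, cannot be dropped (Proposition \ref{prop:example}).
\end{itemize}
The convergence is also stronger than in these works: local equilibrium holds without averaging in space or time.
As a by-product we obtain the quasi-static limit of \cite{DMOX22} for general rates and all time scales longer than the hyperbolic one (Corollary \ref{cor:qs}).

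The proof is based on the height function.
In Section \ref{sec:bulk} we derive the Hopf--Lax formula in the bulk from monotonicity, in the spirit of \cite{Reza02}.
Section \ref{sec:boundary} treats the boundary.
The principle that a localised mechanism acts only through the largest current it lets pass is known for slow bonds and blockages \cite{Sepp01,Baha04}, and for Hamilton--Jacobi equations on junctions \cite{IM17,Card24}.
Variational formulas with a boundary term go back at least to \cite{LeFloch88}.
Our argument, a maximum principle in a thin strip, needs neither homogeneity in time nor any relation between the rates for different $n$.
In Section \ref{sec:capacity} we compute the capacities by a weighted count of discrepancies, with a bound that is uniform in the strength of the reservoir.
Section \ref{sec:local} proves local equilibrium.
On $\bZ$ and for fixed rates, this strong form is due to \cite{BM06}.
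We use the interface property of nearest-neighbour systems \cite{Liggett76}, which serves a similar purpose for zero-range processes in \cite{BMRS20}.

\section{Model and main results}

\subsection{ASEP with open boundaries}

For $\eta\in\Omega_n=\{0,1\}^n$, let $\eta^{i,i+1}$ be obtained by exchanging $\eta_i$ and $\eta_{i+1}$, and $\eta^i$ by replacing $\eta_i$ with $1-\eta_i$.
Fix $p>0$.
Throughout the article we assume that
\begin{align}
\label{eq:assp}
  \sigma_n\ge0, \qquad \lim_{n\to\infty}\frac{\sigma_n}n=0, \qquad 0\le\alpha_n,\beta_n,\gamma_n,\delta_n\in L^1_{\mathrm{loc}}(\bR_+).
\end{align}
The process $\eta(t)$ has generator $L_{n,t}$ given by
\begin{equation}
\label{eq:generator}
  \begin{aligned}
  \frac1nL_{n,t}f(\eta)=\;&\sum_{i=1}^{n-1}\big[p\eta_i(1-\eta_{i+1})+\sigma_n\big]\big[f(\eta^{i,i+1})-f(\eta)\big]\\
  &+\big[\alpha_n(t)(1-\eta_1)+\gamma_n(t)\eta_1\big]\big[f(\eta^1)-f(\eta)\big]\\
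  &+\big[\delta_n(t)(1-\eta_n)+\beta_n(t)\eta_n\big]\big[f(\eta^n)-f(\eta)\big].
  \end{aligned}
\end{equation}
We write $\bP_n$ and $\bE_n$ for probability and expectation.
The \emph{reflection} $\eta_i\mapsto1-\eta_{n+1-i}$ preserves the bulk dynamics and exchanges $(\alpha_n,\gamma_n)$ with $(\beta_n,\delta_n)$.
It will therefore be enough to study the left boundary.

\subsection{The macroscopic equation}

Let $J(u)=u(1-u)$.
Given measurable functions $v_0$ and $v_\pm$ with values in $[0,1]$, consider
\begin{align}
\label{eq:cl}
  \partial_tu+p\partial_x\big[J(u)\big]=0, \qquad u|_{x=0}=v_-, \quad u|_{x=1}=v_+, \quad u|_{t=0}=v_0.
\end{align}

\begin{defn}
\label{defn:ent}
A measurable function $u:\bR_+\times[0,1]\to[0,1]$ is an \emph{entropy solution} to \eqref{eq:cl} if
\begin{itemize}
\item[(i)] $\partial_t[F(u)]+p\partial_x[Q(u)]\le0$ as a distribution on $(0,\infty)\times(0,1)$, whenever $F\in\cC^2$ is convex and $Q'=J'F'$;
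\item[(ii)] $\esslim_{t\to0+}\|u(t,\cdot)-v_0\|_{L^1}=0$;
\item[(iii)] the boundary traces $u_\pm$ satisfy, for almost every $t$,
\begin{align}
\label{eq:bln}
  u_-\in\{v_-\}\cup\big[1-(v_-\wedge\tfrac12),1\big], \qquad u_+\in\big[0,1-(v_+\vee\tfrac12)\big]\cup\{v_+\}.
\end{align}
\end{itemize}
\end{defn}

The traces exist by a theorem of Vasseur \cite[Theorem 1]{Vass01}: under (i), there is a bounded function $u_-$ such that
\begin{align}
\label{eq:trace}
  \esslim_{x\to0+}\int_0^T\big|u(t,x)-u_-(t)\big|dt=0, \quad \forall\,T>0,
\end{align}
and likewise at $x=1$.
Condition (iii) is equivalent to Otto's boundary condition \cite[Proposition 2.6]{Xu22}, so the entropy solution is unique \cite{Otto96}, \cite[Theorem 2.7.28]{MNRR96}.
Note that \eqref{eq:bln} involves the data only through $v_-\wedge\frac12$ and $v_+\vee\frac12$.

We use the version of $u$ that is continuous from $\bR_+$ to $L^1([0,1])$.
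For $t>0$ the function $u(t,\cdot)$ has locally bounded variation in $(0,1)$.
For the solutions that arise below, both facts are contained in Corollary \ref{cor:entropy}.
We call $x\in(0,1)$ a \emph{continuity point} of $u(t,\cdot)$ if $u(t,x-)=u(t,x+)$, and denote the common value by $u(t,x)$.
All but countably many $x$ are of this kind.

\subsection{Hydrodynamic limit}

The only assumption on the initial distributions is that they have a profile $v_0$:
\begin{align}
\label{eq:initial}
  \frac1n\sum_{i=1}^n\eta_i(0)\vf\left(\frac in\right)\longrightarrow\int_0^1v_0\vf\,dx \quad \text{in probability}, \quad \forall\,\vf\in\cC([0,1]).
\end{align}
For a local function $f=f(\eta_1,\ldots,\eta_m)$, put $f(\tau_i\eta)=f(\eta_{i+1},\ldots,\eta_{i+m})$.
Let $\langle f\rangle(c)$ be its mean under the Bernoulli product measure $\nu_c$ of density $c$.

We say that \emph{the hydrodynamic limit holds with boundary data $v_\pm$} if \eqref{eq:initial} implies the following three statements, in which $u$ is the entropy solution to \eqref{eq:cl}.
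\begin{itemize}
\item[(H1)] For every $T>0$, in probability,
\[
  \sup_{t\le T}\sup_{x\in[0,1]}\bigg|\frac1n\sum_{i\le nx}\eta_i(t)-\int_0^xu(t,y)dy\bigg|\longrightarrow0.
\]
\item[(H2)] For every $t>0$, every continuity point $x$ of $u(t,\cdot)$, all integers $i_n$ with $i_n/n\to x$ and every local $f$,
\[
  \bE_n\big[f(\tau_{i_n}\eta(t))\big]\longrightarrow\langle f\rangle(u(t,x)).
\]
\item[(H3)] For every $t>0$, every local $f$ and every $\vf\in\cC([0,1])$,
\[
  \bE_n\bigg|\frac1n\sum_{i=0}^{n-m}f(\tau_i\eta(t))\vf\left(\frac in\right)-\int_0^1\langle f\rangle(u(t,x))\vf(x)dx\bigg|\longrightarrow0.
\]
\end{itemize}
The form of convergence used in \cite{Xu21,Xu22} follows from (H3) by integration in time.

\begin{defn}
\label{defn:capacity}
Let $\xi(t)$ be the process on the half-line $\{1,2,\ldots\}$ with the bulk rates and the left reservoir of \eqref{eq:generator}, started at time $0$ from the empty configuration.
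The \emph{capacity} of the left reservoir is
\begin{align}
  a_{n,-}(t):=\frac1n\bE_n\bigg[\sum_{i\ge1}\xi_i(t)\bigg].
\end{align}
The capacity $a_{n,+}$ is defined in the same way, with $(\beta_n,\delta_n)$ in place of $(\alpha_n,\gamma_n)$.
\end{defn}

\begin{thm}[Arbitrary reservoirs]
\label{thm:general}
Assume \eqref{eq:assp}.
\begin{itemize}
\item[(1)] Every subsequence has a further subsequence along which
\begin{align}
\label{eq:cap-limit}
  a_{n,\pm}(t)\longrightarrow p\int_0^tJ(v_\pm(s))ds, \quad \forall\,t\ge0,
\end{align}
for some measurable functions $0\le v_-\le\frac12\le v_+\le1$.
\item[(2)] Along any subsequence satisfying \eqref{eq:cap-limit}, the hydrodynamic limit holds with boundary data $v_\pm$.
The same is true if the process and the equation are started at any time $s\ge0$.
\item[(3)] Conversely, suppose that $n^{-1}\sum_i\eta_i(t)$ converges in law for all $t\ge s\ge0$, both when $\eta(s)$ is empty and when it is full.
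Then \eqref{eq:cap-limit} holds along the whole sequence, for some such $v_\pm$.
\end{itemize}
\end{thm}

For $\alpha,\gamma\ge0$, let
\begin{align}
\label{eq:V}
  V(\alpha,\gamma):=\frac{p+\alpha+\gamma-\sqrt{(p-\alpha+\gamma)^2+4\alpha\gamma}}{2p}.
\end{align}
This number belongs to $[0,1]$ and is the smaller root of
\begin{align}
\label{eq:balance}
  \alpha(1-v)-\gamma v=pJ(v).
\end{align}

\begin{thm}[Reservoirs of strength $n^\theta$]
\label{thm:explicit}
Assume \eqref{eq:assp}, with $(\alpha_n,\beta_n,\gamma_n,\delta_n)=n^\theta(\alpha,\beta,\gamma,\delta)$ for some $\theta\in\bR$.
If $\theta>0$, assume also that $\alpha+\gamma>0$ and $\beta+\delta>0$ almost everywhere.
Then the hydrodynamic limit holds with boundary data
\begin{align}
\label{eq:data}
  (v_-,v_+)=
  \begin{cases}
    (0,1), &\theta<0,\\[2pt]
    \big(V(\alpha,\gamma),\,1-V(\beta,\delta)\big), &\theta=0,\\[2pt]
    \big(\frac\alpha{\alpha+\gamma},\,\frac\delta{\beta+\delta}\big), &\theta>0.
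  \end{cases}
\end{align}
\end{thm}

The middle line of \eqref{eq:data} is the conjecture of \cite[Section 2.4]{Xu22}.
Since $V(0,\gamma)=0$, both cases of \cite[Theorem 2.8]{Xu22} are included.
Without the positivity assumption, the limit need not exist for $\theta>0$.

\begin{prop}
\label{prop:example}
Let $\theta>0$ and $0\le\sigma_n=o(n)$.
There is a bounded continuous function $\alpha\ge0$ with the following property.
If $(\alpha_n,\gamma_n)=(n^\theta\alpha,0)$ and $\eta(0)$ is empty, then $n^{-1}\sum_i\eta_i(t)$ does not converge in law at $t=1/(2p)$, whatever the right reservoir is.
\end{prop}

\begin{rem}
Theorem \ref{thm:general} also covers rates that oscillate on the microscopic time scale.
Let $\sigma_n=\sigma$, and let the rates be $(\alpha,\beta,\gamma,\delta)(nt)$ with $1$-periodic, locally integrable coefficients.
Then $a_{n,-}(t)=N(nt)/n$ for a single function $N$.
The monotonicity described in Section \ref{subsec:coupling} makes $N$ subadditive on the integers, and $|N(t)-N(\lfloor t\rfloor)|\le\int_0^1(\alpha+\gamma)$.
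The same applies to $a_{n,+}$, so the hydrodynamic limit holds with constant boundary data.
\end{rem}

\subsection{Longer time scales}

Off the critical line $\Theta=\{v_-=1-v_+<\frac12\}$, define
\begin{align}
  \bar u:=
  \begin{cases}
    v_-, &\text{if } v_-<\frac12,\ v_-+v_+<1,\\
    v_+, &\text{if } v_+>\frac12,\ v_-+v_+>1,\\
    \frac12, &\text{if } v_-\ge\frac12\ge v_+.
  \end{cases}
\end{align}

\begin{cor}[Quasi-static limit]
\label{cor:qs}
Take the rates and the functions $v_\pm$ of Theorem \ref{thm:explicit}.
Let $\lambda_n\to\infty$, and let $\eta$ be generated by $\lambda_nL_{n,t}$, with arbitrary initial distributions.
For almost every $t$ such that $(v_-(t),v_+(t))\notin\Theta$, the limits in (H2) and (H3) hold at time $t$ with $u(t,\cdot)\equiv\bar u(t)$.
\end{cor}

In \cite{DMOX22}, the time-integrated form of this statement is proved for $\lambda_n=n^a$ and $\cC^1$ rates in two situations: under Liggett's relation with $a>\frac12$, and when both the reservoirs and the symmetric jumps are suitably accelerated.

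\subsection{Proof of Theorems \ref{thm:general} and \ref{thm:explicit}}
\label{subsec:proof}

We call \emph{bond $i$} the pair of sites $(i,i+1)$, where sites $0$ and $n+1$ stand for the reservoirs.
Let $h_t(i)$ be the net number of particles that have crossed bond $i$ rightwards by time $t$, minus $\sum_{j=1}^i\eta_j(0)$.
Then $\eta_i(t)=h_t(i-1)-h_t(i)$.
Interpolate $h_t$ linearly and set
\begin{align}
\label{eq:rescale}
  H_n(t,x):=n^{-1}h_t(nx).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) follows from Proposition \ref{prop:deterministic} and reflection, because $pJ$ maps each of $[0,\frac12]$ and $[\frac12,1]$ bijectively onto $[0,\frac p4]$.

For (2), the sequence $H_n$ is tight by Lemma \ref{lem:current}.
Let $H$ be a limit point and $\rho=-\partial_xH$.
By \eqref{eq:initial}, $H(0,x)=-\int_0^xv_0$.
Almost surely, $\rho$ satisfies (i) and (ii) of Definition \ref{defn:ent} by Corollary \ref{cor:entropy}, and (iii) by Proposition \ref{prop:trace} and reflection.
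Hence $\rho=u$.
Moreover $\partial_tH=pJ(u)$ by Proposition \ref{prop:bulk}, so $H$ is uniquely determined.
Thus $H_n\to H$ locally uniformly in probability, which gives (H1).
Statements (H2) and (H3) are deduced from (H1) in Section \ref{sec:local}.
All the results quoted allow an arbitrary starting time.

For (3), let $a$ be a pointwise limit of $a_{n,-}$ along a subsequence, and let $s\le t\le s+1/(2p)$.
By Proposition \ref{prop:deterministic}, $a(t)-a(s)$ is the limit of $n^{-1}\sum_i\eta_i(t)$ for the process that is empty at time $s$.
It therefore does not depend on the subsequence.
Since $a(0)=0$, the function $a$ is unique.
Reflection gives the same for $a_{n,+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $a$ be a pointwise limit of $a_{n,-}$ along a subsequence.
Let $t$ be a Lebesgue point of $\alpha$ and $\gamma$ at which $a$ is differentiable, and with $\alpha(t)+\gamma(t)>0$ if $\theta>0$.
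Put $\bar\alpha_n=n^\theta\alpha(t)$ and $\bar\gamma_n=n^\theta\gamma(t)$.
In all three cases $n^\theta/(p+\bar\alpha_n+\bar\gamma_n)$ is bounded in $n$, so condition \eqref{eq:criterion} below holds.

Furthermore, $V(\bar\alpha_n,\bar\gamma_n)\to v_-(t)$.
For $\theta\le0$ this follows from the continuity of $V$, and for $\theta>0$ from dividing \eqref{eq:balance} by $n^\theta$.
Proposition \ref{prop:criterion} now gives $a'=pJ(v_-\wedge\frac12)$ almost everywhere.
With reflection, we obtain \eqref{eq:cap-limit} along the whole sequence, with data $v_-\wedge\frac12$ and $v_+\vee\frac12$.
These define the same entropy solution as $v_\pm$, and Theorem \ref{thm:general} applies.
\end{proof}

\section{The height function in the bulk}
\label{sec:bulk}

\subsection{Coupling}
\label{subsec:coupling}

Attach to each bond $i\in\bZ$ two independent Poisson clocks, of rates $n(p+\sigma_n)$ and $n\sigma_n$.
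When they ring, they act respectively by
\begin{align}
\label{eq:rule}
  h(i)\mapsto\min\{h(i-1),h(i+1)+1\}, \qquad h(i)\mapsto\max\{h(i-1)-1,h(i+1)\}.
\end{align}
In terms of $\eta_i=h(i-1)-h(i)$, these maps sort the pair $(\eta_i,\eta_{i+1})$ in increasing and in decreasing order.
The left reservoir consists of two further clocks, of intensities $n\alpha_n(t)$ and $n\gamma_n(t)$, which act by
\begin{align}
\label{eq:rule0}
  h(0)\mapsto h(1)+1, \qquad h(0)\mapsto h(1).
\end{align}
The right reservoir is analogous.
This constructs the process \eqref{eq:generator}.
All these maps are nondecreasing in $h$ and commute with the addition of constants.
We refer to this as \emph{monotonicity}.

Let $I$ be $[0,1]$, $\bR_+$ or $\bR$, and let $I^\circ$ be its interior.
A \emph{height process} on $I$ is a c\`adl\`ag process $h_t:nI\cap\bZ\to\bZ$ with decrements $\eta_i\in\{0,1\}$, which evolves by \eqref{eq:rule} at all bonds in $nI^\circ$.
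Nothing is prescribed at the end points.
In particular, the restriction of a height process to $[0,1]$ is a height process.
The starting time $t_0\ge0$ is deterministic and independent of $n$.
All height processes use the same bulk clocks, and are adapted to a filtration with respect to which all clocks are Poisson.

We rescale $h$, $g$ to $H_n$, $G_n$ as in \eqref{eq:rescale}.
These functions are nonincreasing and $1$-Lipschitz in $x$.
Write $\langle H,\psi\rangle_n=n^{-1}\sum_iH(i/n)\psi(i/n)$.

\begin{lem}
\label{lem:current}
For $\psi\in\cC_c^\infty(I^\circ)$,
\begin{align}
\label{eq:current}
  \big\langle H_n(t)-H_n(s),\psi\big\rangle_n=p\int_s^t\frac1n\sum_i\psi\left(\frac in\right)\eta_i(r)\big(1-\eta_{i+1}(r)\big)dr+R_n(s,t),
\end{align}
where $\sup_{s,t\le T}|R_n(s,t)|\to0$ in $L^2$ for every $T$.
If $|H_n(t_0,0)|\le1$, then $H_n(t,x)$ is bounded in $L^2$ for each $(t,x)$, the sequence $H_n$ is tight, and its limit points are Lipschitz continuous.
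\end{lem}

\begin{proof}
The drift of $h(i)$ is $n[p\eta_i(1-\eta_{i+1})+\sigma_n(\eta_i-\eta_{i+1})]$.
After summation by parts, the second term contributes $O(\sigma_n/n)$ to \eqref{eq:current}.
The martingale part involves $O(n)$ bonds, each producing jumps of size $O(n^{-2})$ at rate $O(n(1+\sigma_n))$.
Its predictable quadratic variation is thus $O((1+\sigma_n)n^{-2})$, and Doob's inequality gives the bound on $R_n$.

Given $x\in I$, take a nonzero $\psi\ge0$ supported within distance $\ve$ of $x$.
By the Lipschitz property in space,
\[
  |H_n(t,x)-H_n(s,x)|\le p|t-s|+2\ve+C_\psi|R_n(s,t)|
\]
for large $n$.
The remaining assertions follow.
\end{proof}

Here and below, a limit point is a limit in law along a subsequence, taken jointly when several processes are involved.
As limit points are continuous, Skorokhod's representation allows us to regard the convergence as almost sure and locally uniform.

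If the configuration has law $\nu_{c_n}$ at all times, $c_n\to c$ and $h_{t_0}(0)=0$, then \eqref{eq:current} and the law of large numbers give
\begin{align}
\label{eq:linear}
  H_n(t,x)\longrightarrow pJ(c)(t-t_0)-cx.
\end{align}
This applies to the process on $\bZ$, for which every $\nu_c$ is invariant.

For two height processes with configurations $\eta$ and $\zeta$, let $D_i=|\eta_i-\zeta_i|$.
Set $\Gamma_n(z)=\sigma_nz+p\max\{z,0\}$.

\begin{lem}
\label{lem:bond}
For nonnegative weights $\phi_j$, the contribution of an interior bond $i$ to the drift of $\sum_j\phi_jD_j$ is at most
\begin{align}
\label{eq:bond}
  n\big[D_i\Gamma_n(\phi_{i+1}-\phi_i)+D_{i+1}\Gamma_n(\phi_i-\phi_{i+1})\big].
\end{align}
\end{lem}

\begin{proof}
If $D_i=D_{i+1}$, a ring increases neither of them, while \eqref{eq:bond} is nonnegative.
Otherwise the pair contains exactly one discrepancy.
It crosses the bond at rate $n\sigma_n$ or $n(p+\sigma_n)$, according to the common value of $\eta$ and $\zeta$ at the other site.
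\end{proof}

The next lemma says that the macroscopic speed of propagation is at most $p$, even when $\sigma_n\to\infty$.

\begin{lem}
\label{lem:speed}
Let $h$, $g$ be height processes, $s<t$ and $R>p(t-s)$.
Suppose that $B=[x-R,x+R]$ lies in the interior of both domains, and that $h_s=g_s$ on $nB\cap\bZ$.
Then $H_n(t,x)-G_n(t,x)\to0$ in probability.
\end{lem}

\begin{proof}
Let $0<3\ve<R-p(t-s)$.
Choose a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,p(t-s)+\ve]$ and to $0$ on $[R-\ve,\infty)$.
The function $\vf(r,y)=\chi(|y-x|+p(r-s))$ is smooth on $[s,t]\times\bR$, and $\partial_r\vf+p|\partial_y\vf|=0$.

Sum \eqref{eq:bond} over the bonds, with $\phi_i=\vf(r,i/n)$.
The coefficient of $D_i$ is $p|\partial_y\vf(r,i/n)|+O((1+\sigma_n)/n)$, and it vanishes outside $nB$ for large $n$.
The weighted sum of discrepancies is zero at time $s$, so Dynkin's formula gives
\[
  \bE_n\bigg[\frac1n\sum_{|i/n-x|\le\ve}D_i(r)\bigg]\le\bE_n\bigg[\frac1n\sum_i\vf\left(r,\frac in\right)D_i(r)\bigg]\le\frac{C_\ve(1+\sigma_n)}n
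\]
for $r\in[s,t]$.
By \eqref{eq:current}, $\langle H_n(t)-G_n(t),\psi\rangle_n\to0$ in probability for every smooth $\psi$ supported in $(x-\ve,x+\ve)$.
We conclude by the Lipschitz property in space, since $\ve$ can be arbitrarily small.
\end{proof}

\subsection{The Hopf--Lax formula}

In this subsection, $H$ is a limit point of a sequence of height processes on $I$, and all times are at least $t_0$.

\begin{lem}
\label{lem:plane}
Almost surely, the following holds for all $c\in[0,1]$, $s<t$ and $x$ such that $B_0=[x-p(t-s),x+p(t-s)]\subset I^\circ$:
\begin{equation}
\label{eq:plane}
  \min_{y\in B_0}\big\{H(s,y)+c(y-x)\big\}\le H(t,x)-pJ(c)(t-s)\le\max_{y\in B_0}\big\{H(s,y)+c(y-x)\big\}.
\end{equation}
\end{lem}

\begin{proof}
By continuity it suffices to treat fixed parameters, with a slightly larger interval $B=[x-R,x+R]\subset I^\circ$ in place of $B_0$.
Let $g$ be the process on $\bZ$ started at time $s$ from $\nu_c$, with $g_s(0)=0$.
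Restrict $h_s$ and $g_s$ to $nB\cap\bZ$, and extend them by their end values on both sides.
Let $\tilde h$ and $\tilde g$ be the processes on $\bZ$ started from these extensions.
By monotonicity,
\[
  \min_{nB\cap\bZ}(h_s-g_s)\le\tilde h_t-\tilde g_t\le\max_{nB\cap\bZ}(h_s-g_s).
\]
By Lemma \ref{lem:speed}, the middle term evaluated at $nx$ equals $(h_t-g_t)(nx)+o(n)$ in probability.
Divide by $n$ and apply \eqref{eq:linear} to $g$.
\end{proof}

For $\ell\ge0$ and $z\in\bR$, define
\begin{align}
\label{eq:K}
  K(\ell,z):=\max_{c\in[0,1]}\big\{p\ell J(c)-cz\big\}=
  \begin{cases}
    -z, &z\le-p\ell,\\
    (p\ell-z)^2/(4p\ell), &|z|<p\ell,\\
    0, &z\ge p\ell.
  \end{cases}
\end{align}
This function is Lipschitz, subadditive and positively homogeneous of degree one.
For $\ell>0$ it is differentiable, with gradient $(pJ(c),-c)$, where $c$ is the maximiser.
Since $H(s,y)$ is nonincreasing and $H(s,y)+y$ is nondecreasing in $y$, we have for $x\in I$ that
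\begin{align}
\label{eq:cone}
  \min_{y\in I}\big\{H(s,y)+K(\ell,x-y)\big\} \quad \text{is attained at some } y \text{ with } |x-y|\le p\ell.
\end{align}

\begin{prop}
\label{prop:bulk}
With probability one, $\partial_tH=pJ(-\partial_xH)$ almost everywhere, and the following statements hold.
\begin{itemize}
\item[(a)] $H(t,x)\le H(r,y)+K(t-r,x-y)$ for all $r\le t$ and $x,y\in I$.
\item[(b)] For all $s<t$ and $x\in I^\circ$, equality holds in (a) for some $(r,y)$ such that $s\le r<t$, $|x-y|\le p(t-r)$, and either $r=s$ or $y\in\partial I$.
\end{itemize}
\end{prop}

\begin{proof}
At an interior point of differentiability of $H$, apply \eqref{eq:plane} with $c=-\partial_xH(t,x)$ and let $s\uparrow t$.
This gives the equation.
Consequently, $\ell\,\partial_tH+z\,\partial_xH\le K(\ell,z)$ almost everywhere, for each $(\ell,z)$.
As $H$ is Lipschitz on a convex domain, (a) follows.

For (b), set
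\[
  W(r,y):=H(r,y)+K(t-r,x-y)-H(t,x), \qquad M(r):=\min_{y\in I}W(r,y).
\]
Then $W\ge0$, $M$ is Lipschitz on $[s,t]$, and $M(t)=0$.
Consider the compact set of points $(r,y)\in[s,t]\times\partial I$ with $|x-y|\le p(t-r)$.
If $W$ vanishes somewhere on it, we are done.
Otherwise $W\ge\ve$ on this set, for some $\ve>0$.

Let $r\in(s,t)$ be such that $M(r)<\ve$.
By \eqref{eq:cone}, $M(r)=W(r,y)$ for some $y\in I^\circ$.
Let $(pJ(c),-c)$ be the gradient of $K$ at $(t-r,x-y)$.
For small $\ell>0$, the first inequality in \eqref{eq:plane} provides $y'$ with $|y'-y|\le p\ell$ and
\[
  H(r-\ell,y')\le H(r,y)-pJ(c)\ell-c(y'-y).
\]
On the other hand,
\[
  K(t-r+\ell,x-y')=K(t-r,x-y)+pJ(c)\ell+c(y'-y)+o(\ell).
\]
Adding the two, we get $M(r-\ell)\le M(r)+o(\ell)$.
Hence $M'\ge0$ almost everywhere on $\{M<\ve\}$, so $M\wedge\ve$ is nondecreasing.
It follows that $M(s)=0$, and \eqref{eq:cone} gives (b) with $r=s$.
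\end{proof}

A segment from $(r,y)$ to $(t,x)$ with $r<t$ is called a \emph{characteristic} of $H$ if equality holds in (a).
By (a) and the homogeneity of $K$, every subsegment of a characteristic is a characteristic.
When $[x-p(t-s),x+p(t-s)]\subset I^\circ$, Proposition \ref{prop:bulk} reads
\begin{align}
\label{eq:hopf-lax}
  H(t,x)=\min_{y\in I}\big\{H(s,y)+K(t-s,x-y)\big\}.
\end{align}

\begin{cor}
\label{cor:entropy}
Let $I=[0,1]$.
Almost surely, $\rho=-\partial_xH$ satisfies the entropy inequality (i) for $t>t_0$, and $t\mapsto\rho(t,\cdot)$ is continuous from $[t_0,\infty)$ to $L^1([0,1])$.
Moreover, for $0<\ell\le t-t_0$,
\begin{align}
\label{eq:oleinik}
  x\mapsto\rho(t,x)+\frac x{2p\ell} \quad \text{is nondecreasing on } (p\ell,1-p\ell).
\end{align}
\end{cor}

\begin{proof}
Extend $H(s,\cdot)$ to $\bR$ by its end values.
By \eqref{eq:cone}, in the triangle $\{t>s,\ p(t-s)<x<1-p(t-s)\}$ formula \eqref{eq:hopf-lax} is the Lax formula for the Cauchy problem on $\bR$.
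There $\rho$ coincides with the Kruzhkov solution, which satisfies the entropy inequality and is continuous from $[s,\infty)$ to $L^1_{\mathrm{loc}}$ \cite[Sections 6.2 and 11.4]{Dafermos}.
These triangles cover $(t_0,\infty)\times(0,1)$ and $\rho$ is bounded, so the first two assertions follow.
Finally, $K(\ell,x-y)-x^2/(4p\ell)$ is concave in $x$, and a minimum of concave functions is concave.
This proves \eqref{eq:oleinik}.
\end{proof}

\section{Boundary current and boundary traces}
\label{sec:boundary}

A height process on $[0,1]$ or $\bR_+$ is called \emph{open} if its value at bond $0$ evolves by \eqref{eq:rule0}.
In this section, all open processes use the same reservoir clocks.
We put $t_*=1/(2p)$.
The first lemma combines the microscopic maximum principle with the characteristics of the limit.

\begin{lem}
\label{lem:strip}
Let $(F,\tilde F)$ be a limit point of a pair of open processes.
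Almost surely, for all $s<t$ and $\ve\in(0,1)$, the maximum of $\tilde F-F$ over $[s,t]\times[0,\ve]$ is attained
\begin{itemize}
\item[(1)] either on $\{s\}\times[0,\ve]$,
\item[(2)] or at a point $(r,\ve)$ with $r>s$, such that every characteristic of $F$ ending there starts at a position $y>\ve$.
\end{itemize}
\end{lem}

\begin{proof}
Let $1\le k<n$ and $r>s$.
Suppose that the difference of the two height processes is at most $C$ on $\{0,\ldots,k\}$ at time $s$, and at bond $k$ throughout $[s,r]$.
By monotonicity, none of the finitely many rings at bonds $0,\ldots,k-1$ during $[s,r]$ can make it exceed $C$.
Passing to the limit, we find that the maximum of $\tilde F-F$ over $[s,r]\times[0,\ve]$ is attained at time $s$ or at position $\ve$.

Now let $r$ be the first time at which the maximum over $[s,t]\times[0,\ve]$ is attained.
If $r=s$, we are in case (1).
Otherwise, the maximum is attained at $(r,\ve)$ by the previous paragraph.
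Suppose that a characteristic of $F$ ends there and starts at a position $y\le\ve$.
It then contains a point $(r',y')\in[s,r)\times[0,\ve]$, and
\[
  F(r,\ve)-F(r',y')=K(r-r',\ve-y')\ge\tilde F(r,\ve)-\tilde F(r',y').
\]
So the maximum is attained at $(r',y')$ as well, contrary to the choice of $r$.
\end{proof}

Let $g$ be the open process on $\bR_+$ with $g_0\equiv0$.
Its configuration is the process $\xi$ of Definition \ref{defn:capacity}.
Thus $g_t(0)=\sum_i\xi_i(t)$ and $a_{n,-}(t)=\bE_n[G_n(t,0)]$.

\begin{prop}
\label{prop:formula}
Let $h$ be an open process on $[0,1]$ started at time $t_0$, let $(H,G)$ be a limit point of $(H_n,G_n)$, and put $A(t)=G(t,0)$.
Almost surely, whenever $t_0\le s\le t\le s+t_*$,
\begin{align}
\label{eq:formula}
  H(t,0)=\min_{s\le r\le t}\big\{\Phi(s,r)+A(t)-A(r)\big\},
\end{align}
where $\Phi(s,r):=\min_{y\in[0,1]}\{H(s,y)+K(r-s,-y)\}$.
\end{prop}

\begin{proof}
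Let $r,\ve>0$.
By Proposition \ref{prop:bulk}(b), some characteristic of $G$ ends at $(r,\ve)$ and starts either at position $0$ or at a point $(0,y)$.
In the latter case, part (a) gives
\[
  K(r,\ve-y)=G(r,\ve)\le G(0,\ve)+K(r,0)=K(r,0),
\]
which forces $y\le\ve$.
Hence case (2) of Lemma \ref{lem:strip} never occurs for $(F,\tilde F)=(G,H)$.
Letting $\ve\to0$ in case (1), we see that $H(\cdot,0)-A$ is nonincreasing.
Together with (a), this gives for $r\in[s,t]$ that
\[
  H(t,0)\le H(r,0)+A(t)-A(r)\le\Phi(s,r)+A(t)-A(r).
\]

For the opposite inequality, apply Lemma \ref{lem:strip} to $(F,\tilde F)=(H,G)$ with $\ve<\frac12$.
The maximum of $G-H$ over the strip is at least $A(t)-H(t,0)$.
In case (1), it is at most $A(s)-\Phi(s,s)+\ve$, because $\Phi(s,s)=H(s,0)$.

In case (2), take the characteristic of $H$ ending at $(r,\ve)$ that is given by (b).
Its starting position satisfies $\ve<y\le\ve+pt_*<1$, so it starts at time $s$.
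As $K$ is $1$-Lipschitz in its second argument,
\[
  H(r,\ve)=H(s,y)+K(r-s,\ve-y)\ge\Phi(s,r)-\ve.
\]
Since $G(r,\ve)\le A(r)$, the maximum is at most $A(r)-\Phi(s,r)+\ve$.
In both cases
\[
  A(t)-H(t,0)\le\max_{s\le r\le t}\big\{A(r)-\Phi(s,r)\big\}+\ve,
\]
and we let $\ve\to0$.
\end{proof}

By Proposition \ref{prop:bulk} we have $0\le\partial_tG\le p/4$, and hence $0\le A'\le p/4$.
A direct computation from \eqref{eq:K} shows that, for $c\in[0,1]$,
\begin{align}
\label{eq:supply}
  \min_{0\le y\le p\ell}\big\{K(\ell,-y)-cy\big\}=p\ell J\big(c\vee\tfrac12\big).
\end{align}
Suppose that $H(s,\cdot)$ is affine with slope $-c$, where $c\le\frac12$.
Then $\Phi(s,r)=H(s,0)+p(r-s)/4$, so the minimum in \eqref{eq:formula} is attained at $r=s$.
In this case,
\begin{align}
\label{eq:free}
  H(t,0)-H(s,0)=A(t)-A(s), \quad s\le t\le s+t_*.
\end{align}
We use this to show that $A$ is not random.

\begin{prop}
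\label{prop:deterministic}
Every subsequence has a further subsequence along which $a_{n,-}$ converges pointwise.
If $a_{n,-}\to a$ pointwise along a subsequence, then along it the following hold.
\begin{itemize}
\item[(1)] Every limit point $G$ satisfies $G(\cdot,0)=a$ almost surely.
In particular, $a$ is Lipschitz, $a(0)=0$ and $0\le a'\le p/4$.
\item[(2)] Let $s\le t\le s+t_*$.
For an open process on $[0,1]$ or $\bR_+$ that is empty at time $s$, the number of particles at time $t$, divided by $n$, converges in probability to $a(t)-a(s)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $G$ be any limit point of $G_n$, and $A=G(\cdot,0)$.
Fix $t>0$ and an integer $k\ge t/t_*$, and set $s_j=jt/k$.
For $0\le j<k$, let $g^j$ be the open process on $\bR_+$ started from the zero function at time $s_j$.
The variables $G_n^j(s_{j+1},0)$ are independent, since they depend on the clocks in disjoint time intervals.

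Pass to a joint limit point.
By \eqref{eq:free} with $c=0$, these variables converge to $A(s_{j+1})-A(s_j)$.
The increments of $A$ are therefore independent, and they lie in $[0,pt/(4k)]$.
So the variance of $A(t)$ is at most $p^2t^2/(16k)$.
As $k$ is arbitrary, $A$ is deterministic.
The $L^2$ bound of Lemma \ref{lem:current} then gives $a_{n,-}(t)\to A(t)$ along the subsequence that defines $G$.
Since $G_n$ is tight, this proves the first assertion and (1).

For (2), normalise the process by $h_s\equiv0$.
Any limit point satisfies $H(t,0)=a(t)-a(s)$, by \eqref{eq:free}.
On $\bR_+$, the rescaled number of particles is $H_n(t,0)$.
On $[0,1]$ it is $H_n(t,0)-H_n(t,1)$, and Proposition \ref{prop:bulk} gives $0\le H(t,1)\le H(s,0)+K(t-s,1)=0$.
\end{proof}

\begin{prop}
\label{prop:trace}
Suppose that $a_{n,-}\to a$ along a subsequence, and write $a'=pJ(v_-)$ with $v_-\le\frac12$.
Let $H$ be a limit point, along it, of open processes on $[0,1]$.
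Almost surely, the trace $\rho_-$ of $\rho=-\partial_xH$ satisfies $\rho_-\in\{v_-\}\cup[1-v_-,1]$ almost everywhere.
\end{prop}

\begin{proof}
The trace exists by Corollary \ref{cor:entropy} and Vasseur's theorem.
Let $b=H(\cdot,0)$.
For almost every $x$ we have $H(t,x)-H(s,x)=p\int_s^tJ(\rho(r,x))dr$.
Letting $x\to0$, we obtain $b'=pJ(\rho_-)$ almost everywhere.

Fix $T$.
By \eqref{eq:trace}, there is a sequence $\ell_k\downarrow0$ such that
\[
  \frac1{\ell_k}\int_0^{p\ell_k}\big|\rho(s,y)-\rho_-(s)\big|dy\longrightarrow0
\]
for almost every $s\le T$.
Take such an $s$ at which $a$ and $b$ are differentiable.
By \eqref{eq:cone} and \eqref{eq:supply}, uniformly in $r\in[s,s+\ell_k]$,
\[
  \Phi(s,r)=b(s)+p(r-s)J\big(\rho_-(s)\vee\tfrac12\big)+o(\ell_k).
\]
Insert this in \eqref{eq:formula}, with $t=s+\ell_k$ and $A=a$.
Up to $o(\ell_k)$, the expression to be minimised is affine in $r$.
Hence $b'(s)=\min\{a'(s),pJ(\rho_-(s)\vee\frac12)\}$, that is,
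\[
  J(\rho_-)=\min\big\{J(v_-),J\big(\rho_-\vee\tfrac12\big)\big\} \quad \text{almost everywhere}.
\]
Where $\rho_-<\frac12$, this says $J(\rho_-)=J(v_-)$, so $\rho_-=v_-$.
Where $\rho_-\ge\frac12$, it says $J(\rho_-)\le J(v_-)$, so $\rho_-\ge1-v_-$.
\end{proof}

\section{Computation of the capacity}
\label{sec:capacity}

We begin with rates that are constant in time.
The role of \eqref{eq:balance} in the existence of product stationary measures is well known, see \cite[Section 2]{DMOX22} and the references there.
Note also that an additional ring of the $\alpha$-clock raises $h(0)$ by $0$ or $1$.
By monotonicity, $a_{n,-}$ is therefore nondecreasing in $\alpha_n$.

\begin{lem}
\label{lem:constant}
Suppose that $\alpha_n$, $\gamma_n$ are constant in time and $V(\alpha_n,\gamma_n)\to v$.
Then $a_{n,-}(t)\to ptJ(v\wedge\frac12)$ for all $t$.
\end{lem}

\begin{proof}
Let $c=V(\alpha_n,\gamma_n)$.
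We check that $\nu_c$ is invariant for the process on the half-line.
For a local function $f$ and $j\in\{0,1\}$, let $f_j$ be the mean of $f(j,\eta_2,\eta_3,\ldots)$ under $\nu_c$.
We integrate $n^{-1}$ times the generator applied to $f$ against $\nu_c$.
The symmetric exchanges contribute zero.
The asymmetric jumps contribute, for $k$ beyond the support of $f$,
\[
  p\sum_{i=1}^k\int f\cdot(\eta_{i+1}-\eta_i)\,d\nu_c=p\int f\cdot(c-\eta_1)\,d\nu_c=-pJ(c)(f_1-f_0).
\]
The reservoir contributes $[\alpha_n(1-c)-\gamma_nc](f_1-f_0)$.
The total vanishes by \eqref{eq:balance}.

By \eqref{eq:linear}, the rescaled height of this stationary open process converges to $pJ(v)t-vx$.
If $v\le\frac12$, then \eqref{eq:free} and Proposition \ref{prop:deterministic} show that every limit of $a_{n,-}$ equals $pJ(v)t$.

If $v>\frac12$, then $\alpha_n>\gamma_n+p/2$ for large $n$.
Lower $\alpha_n$ to $\gamma_n+p/2$, for which $V=\frac12$.
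By the previous case, every limit of $a_{n,-}$ is at least $pt/4$.
By Proposition \ref{prop:deterministic}, it is at most $pt/4$.
\end{proof}

A strong reservoir creates discrepancies quickly, but it also destroys most of them before they escape into the bulk.
The weights in the next proof account for this.

\begin{lem}
\label{lem:stability}
Let $\bar\alpha,\bar\gamma\ge0$ be constants.
Let $\xi$ and $\bar\xi$ be processes on the half-line, empty at time $s$, with reservoir rates $(\alpha_n,\gamma_n)$ and $(\bar\alpha,\bar\gamma)$ respectively.
They can be coupled so that, for $t\ge s$,
\begin{align}
\label{eq:stability}
  \bE_n\bigg[\frac1n\sum_{i\ge1}\big|\xi_i(t)-\bar\xi_i(t)\big|\bigg]\le p\int_s^t\frac{|\alpha_n(r)-\bar\alpha|+|\gamma_n(r)-\bar\gamma|}{p+\bar\alpha+\bar\gamma}dr+\frac{p+\sigma_n}{pn}.
\end{align}
\end{lem}

\begin{proof}
Put $R=\bar\alpha+\bar\gamma$, $e=|\alpha_n-\bar\alpha|+|\gamma_n-\bar\gamma|$ and $D_i=|\xi_i-\bar\xi_i|$.
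Use the same bulk clocks, and let the two reservoirs share rings with intensities $n(\alpha_n\wedge\bar\alpha)$ and $n(\gamma_n\wedge\bar\gamma)$.
The shared rings set $D_1$ to zero and have total intensity at least $n(R-e)$.
The other rings have total intensity $ne$.
The contribution of the reservoirs to the drift of $D_1$ is thus at most
\[
  n\big[-(R-e)D_1+e(1-D_1)\big]=n(e-RD_1).
\]

With $q=\sigma_n/(p+\sigma_n)$ and $0^0=1$, define
\[
  \phi_i:=1-\frac R{p+R}\,q^{i-1}, \quad i\ge1.
\]
Then $\phi_1=p/(p+R)$, and
\[
  \Gamma_n(\phi_{i+1}-\phi_i)=R\phi_1q^{i-1} \quad (i\ge1), \qquad \Gamma_n(\phi_{i-1}-\phi_i)=-R\phi_1q^{i-1} \quad (i\ge2).
\]
By Lemma \ref{lem:bond}, the bulk contributes at most $nR\phi_1D_1$ to the drift of $\sum_i\phi_iD_i$.
The total drift is therefore at most $n\phi_1e$.
Dynkin's formula applies, since the numbers of particles are bounded by Poisson variables, and gives
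\[
  \bE_n\bigg[\sum_{i\ge1}\phi_iD_i(t)\bigg]\le\frac{np}{p+R}\int_s^te(r)dr.
\]
Finally, $\sum_i(1-\phi_i)\le(1-q)^{-1}=(p+\sigma_n)/p$.
\end{proof}

\begin{prop}
\label{prop:criterion}
Let $a$ be a pointwise limit of $a_{n,-}$ along a subsequence, and let $a$ be differentiable at $t$.
Suppose that there are constants $\bar\alpha_n,\bar\gamma_n\ge0$ such that $V(\bar\alpha_n,\bar\gamma_n)\to v$ and
\begin{align}
\label{eq:criterion}
  \lim_{\ell\to0+}\limsup_{n\to\infty}\frac1\ell\int_t^{t+\ell}\frac{|\alpha_n(r)-\bar\alpha_n|+|\gamma_n(r)-\bar\gamma_n|}{p+\bar\alpha_n+\bar\gamma_n}dr=0.
\end{align}
Then $a'(t)=pJ(v\wedge\frac12)$.
\end{prop}

\begin{proof}
Start the two processes of Lemma \ref{lem:stability} at time $t$, with $(\bar\alpha,\bar\gamma)=(\bar\alpha_n,\bar\gamma_n)$, and let $\ell\le t_*$.
By Proposition \ref{prop:deterministic}(2) and Lemma \ref{lem:constant}, their rescaled numbers of particles at time $t+\ell$ converge in probability to $a(t+\ell)-a(t)$ and $p\ell J(v\wedge\frac12)$.
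By \eqref{eq:stability} and \eqref{eq:criterion}, these two numbers differ by $o(\ell)$.
\end{proof}

We close the section with the counterexample.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Write $\cA_n[w]$ for the value of $a_{n,-}(t_*)$ when $(\alpha_n,\gamma_n)=(w,0)$.
By Proposition \ref{prop:deterministic}(2), it suffices to find $\alpha$ such that $\cA_n[n^\theta\alpha]$ does not converge.
We need four facts.
\begin{itemize}
\item[(A)] For $w,\tilde w\ge0$, we have $0\le\cA_n[w+\tilde w]-\cA_n[w]\le\int_0^{t_*}\tilde w$.
Indeed, by monotonicity each additional ring raises the final height by $0$ or $1$.
\item[(B)] $\cA_n[p]\to pt_*/4=1/8$, by Lemma \ref{lem:constant}.
\item[(C)] Suppose that on $[0,t_*]$ the functions $w^{(n)}$ vanish outside a fixed finite union of intervals of total length at most $t_*/2$.
Then $\limsup\cA_n[w^{(n)}]\le1/16$.
Indeed, any limit of the capacities is $p/4$-Lipschitz and is constant on the complementary intervals.
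\item[(D)] Let $n$ be fixed, and let $w\ge0$ be continuous and $t_*$-periodic, with mean $\bar w>0$.
Then $\cA_n[w(q\,\cdot)]\to\cA_n[\bar w]$ as $q\to\infty$ through the integers.
\end{itemize}
To prove (D), realise the reservoir clock as $N(n\int_0^tw(qr)dr)$, with a single Poisson process $N$ of rate one.
It rings $N(n\bar wt_*)$ times in $[0,t_*]$, and the ringing times converge to those for the constant rate $\bar w$.
Up to time $t_*$, the process with rate $\bar w$ occupies finitely many sites.
Almost surely, for large $q$ the rings at the bonds adjacent to these sites and at bond $0$ occur in the same order for both processes, so their final configurations agree.
Dominated convergence gives (D).

For $k\ge1$, choose a continuous $t_*$-periodic function $w_k$ with values in $[0,1]$ and mean $\bar w_k>0$, vanishing on $[2^{-k-1}t_*,t_*]$.
Set $m_0=1$.
Given $m_{k-1}$, put $e_k=2^{-k}m_{k-1}^{-\theta}$ and choose $n_k>m_{k-1}$ with $n_k^\theta e_k\bar w_k\ge p$.
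By (A) and (D), there is an integer $q_k\ge1$ such that
\[
  \cA_{n_k}\big[n_k^\theta e_kw_k(q_k\,\cdot)\big]\ge\cA_{n_k}[p]-\frac1k.
\]
By (C), there is $m_k>n_k$ such that
\[
  \cA_{m_k}\bigg[m_k^\theta\sum_{j\le k}e_jw_j(q_j\,\cdot)\bigg]\le\frac1{16}+\frac1k.
\]
The function $\alpha=\sum_ke_kw_k(q_k\,\cdot)$ is continuous and bounded by $1$, and $m_k^\theta\sum_{j>k}e_j\le2^{-k}$.
By (A) and (B),
\[
  \liminf_{k\to\infty}\cA_{n_k}[n_k^\theta\alpha]\ge\frac18, \qquad \limsup_{k\to\infty}\cA_{m_k}[m_k^\theta\alpha]\le\frac1{16}. \qedhere
\]
\end{proof}

\section{Local equilibrium}
\label{sec:local}

In this section $u=-\partial_xH$ is the limit obtained in Section \ref{subsec:proof}, so that (H1) and \eqref{eq:oleinik} are available.
We compare $\eta$ with a stationary process, site by site, by placing a rarefaction fan between the two.

\begin{prop}
\label{prop:sandwich}
Let $t>0$, $x\in(0,1)$ and $i_n/n\to x$.
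For every nondecreasing local function $f$, all limit points of $\bE_n[f(\tau_{i_n}\eta(t))]$ lie between $\langle f\rangle(u(t,x-))$ and $\langle f\rangle(u(t,x+))$.
\end{prop}

\begin{proof}
By reflection, it is enough to prove the upper bound $\langle f\rangle(u(t,x+))$.
This is trivial if $u(t,x+)=1$.
Otherwise fix $u(t,x+)<c<c'<1$.
Choose $\ell\in(0,t)$ with $[x-p\ell,x+p\ell]\subset(0,1)$, and put
\[
  s=t-\ell, \qquad y=x-p\ell(1-2c).
\]

We start two processes at time $s$, with the same bulk clocks as $\eta$.
The first, $\omega$, is the stationary process on $\bZ$ with law $\nu_{c'}$.
The second, $\zeta$, lives on $\{1,\ldots,n\}$ and starts from $\zeta_i=\mathbf1\{i\le ny\}$.
After every ring we reset $\zeta_1=1$ and $\zeta_n=0$.
This changes the height only at bonds $0$ and $n$, so $\zeta$ comes from a height process on $[0,1]$, whose rescaled initial value tends to $z\mapsto K(0,z-y)$.
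By \eqref{eq:hopf-lax} and the subadditivity of $K$, its rescaled height at time $t$ converges to $K(\ell,z-y)$ for $z$ near $x$.
The corresponding density is $c-(z-x)/(2p\ell)$.

Let $\xi$ denote either $\eta$ or the restriction of $\omega$ to $\{1,\ldots,n\}$.
We claim that, at all times after $s$,
\begin{align}
\label{eq:interface}
  \text{there are no sites } i<j \text{ with } \xi_i>\zeta_i \text{ and } \xi_j<\zeta_j.
\end{align}
This holds at time $s$, because $\zeta$ is a step.
A bulk ring sorts the same pair of sites in both configurations.
It can move a single discrepancy within the pair without changing its sign, or erase two discrepancies of opposite signs, and it has no other effect on $\xi-\zeta$.
Neither operation violates \eqref{eq:interface}.
All other changes take place at sites $1$ and $n$, and they leave $\xi_1\le\zeta_1=1$ and $\xi_n\ge\zeta_n=0$.
This proves the claim.

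Fix a small $\ve>0$.
The limiting mass of $\eta(t)$ in $[x+\ve,x+2\ve]$ is strictly smaller than that of $\zeta(t)$, because $u(t,x+)<c$.
With probability tending to one, there is therefore a site $j\ge n(x+\ve)$ with $\eta_j(t)<\zeta_j(t)$.
By \eqref{eq:interface}, $\eta_i(t)\le\zeta_i(t)$ for all $i\le n(x+\ve)$.

Likewise, the limiting mass of $\omega(t)$ in $[x-2\ve,x-\ve]$ is strictly larger than that of $\zeta(t)$, because $c'>c$.
With probability tending to one, $\omega_j(t)>\zeta_j(t)$ for some $j\le n(x-\ve)$, and then $\zeta_i(t)\le\omega_i(t)$ for all $i\ge n(x-\ve)$.
Hence
\[
  \lim_{n\to\infty}\bP_n\big\{\eta_i(t)\le\omega_i(t) \text{ whenever } |i-nx|\le n\ve\big\}=1.
\]
It follows that $\limsup\bE_n[f(\tau_{i_n}\eta(t))]\le\langle f\rangle(c')$.
Let $c'\downarrow u(t,x+)$.
\end{proof}

\begin{proof}[Proof of (H2) and (H3)]
Every local function is a linear combination of products $\prod_{j\in S}\eta_j$, and these are nondecreasing.
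So Proposition \ref{prop:sandwich} gives (H2).

For (H3), let $f_k=k^{-1}\sum_{j=0}^{k-1}f\circ\tau_j$, and extend $\eta$ by zero beyond site $n$.
For fixed $k$, the continuity of $\vf$ shows that the expectation in (H3) is at most
\[
  \|\vf\|_\infty\int_0^1\bE_n\big|f_k(\tau_{\lfloor nx\rfloor}\eta(t))-\langle f\rangle(u(t,x))\big|dx+o(1).
\]
By (H2), at every continuity point the integrand converges to the corresponding expectation under $\nu_{u(t,x)}$, which is at most $C_fk^{-1/2}$.
Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qs}]
Let $t>0$ be a Lebesgue point of the four coefficients, with $(v_-(t),v_+(t))\notin\Theta$.
If $\theta>0$, we also require $\alpha+\gamma$ and $\beta+\delta$ to be positive at $t$.
Fix $T\ge1$.
For large $n$, the process $r\mapsto\eta(t+(r-T)/\lambda_n)$ has a generator of the form \eqref{eq:generator}, with rates $n^\theta(\alpha,\beta,\gamma,\delta)(t+(r-T)/\lambda_n)$.
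As functions of $r$, these coefficients converge in $L^1_{\mathrm{loc}}$ to their values at $t$.
As in the proof of Theorem \ref{thm:explicit}, Proposition \ref{prop:criterion} shows that the hydrodynamic limit holds for this generator, with the constant boundary data $v_\pm(t)$.

Common clocks preserve the sitewise order of configurations.
So our process lies between the two processes started at $r=0$ from the empty and the full configuration.
Let $u^0$ and $u^1$ be their hydrodynamic limits.
For nondecreasing $f$ and $i_n/n\to x\in(0,1)$, Proposition \ref{prop:sandwich} places all limit points of $\bE_n[f(\tau_{i_n}\eta(t))]$ between $\langle f\rangle(u^0(T,x-))$ and $\langle f\rangle(u^1(T,x+))$.

For constant boundary data off $\Theta$, every entropy solution converges in $L^1([0,1])$ to the constant $\bar u$ as time tends to infinity \cite[Theorem 2.3]{Baha12}.
By \eqref{eq:oleinik}, the convergence is locally uniform in $(0,1)$.
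Letting $T\to\infty$ gives (H2), and (H3) follows as above.
\end{proof}

\end{document}
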